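# The exact stability constant for polynomial reconstruction from Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized sampling reconstructs a function from its first $m$ Fourier coefficients by a polynomial of degree less than $n$. Its sharp error constant equals its condition number, $B_{n,m}$. We determine the growth of $B_{n,m}$ uniformly for all $n\le m$, which proves a conjecture of Hrycak–Gröchenig and Adcock–Hansen–Shadrin. We also determine the stable sampling rate up to a bounded additive error, the limiting constant for piecewise polynomials, and the exact constant in the root-exponential stability barrier for arbitrary nonlinear methods.

## 1. Previous and new results

Let $\|\cdot\|$ be the norm of $L^2(-1,1)$, let $\mathbb P_{n-1}$ be the polynomials of degree less than $n$, and put
$$\hat f_j=2^{-1/2}\int_{-1}^1f(x)e^{-i\pi jx}\,dx .$$
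Throughout, $m=2M+1$ and $2\le n\le m$. The reconstruction $f_{n,m}$ is the $p\in\mathbb P_{n-1}$ that minimises $\sum_{|j|\le M}|\hat f_j-\hat p_j|^2$. Define
$$C_{n,m}=\min_{p\in\mathbb P_{n-1},\ \|p\|=1}\ \sum_{|j|\le M}|\hat p_j|^2,\qquad B_{n,m}=C_{n,m}^{-1/2}.$$
For $0<\theta<1$, the *stable sampling rate* $\Theta(n;\theta)$ is the least odd $m$ with $C_{n,m}\ge\theta$. Implied constants are absolute unless stated otherwise.

### 1.1 The best previous results

The main theorem of Adcock and Hansen [1] gives quasi-optimality of $f_{n,m}$ with constant $(1+(1-C_{n,m})C_{n,m}^{-2})^{1/2}$. Adcock, Hansen and Poon [2] improved this to the sharp inequality
$$\|f-f_{n,m}\|\le B_{n,m}\operatorname{dist}(f,\mathbb P_{n-1}).\tag{1}$$
They also showed that $B_{n,m}$ is the norm of the map from the data to $f_{n,m}$. What remains is to find $B_{n,m}$. The best results I know are the following.

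* Hrycak and Gröchenig [4] proved that $m$ of order $n^2$ suffices for stability. In [1] this was sharpened to $\Theta(n;\theta)\le \frac{4n^2}{\pi^2(1-\theta)}+O_\theta(1)$. For $\theta=\frac12$ the coefficient of $n^2$ is $0.81$, whereas computations in [1] suggest about $0.38$.
* Adcock, Hansen and Shadrin [3] proved $B_{n,m}\ge \Gamma_0^{\,n^2/m}$ for some $\Gamma_0>1$. They deduced that no stable method converges faster than root-exponentially for analytic functions. The matching bound $B_{n,m}\le\Gamma^{n^2/m}$ is conjectured in [3, §§3, 5], where it is also attributed to [4]. To my knowledge it has remained open.
* Quadratic sufficient conditions for piecewise polynomials are given in [1, 5]. The quadratic order is extended to nonuniform samples in [5, 6].

Finotti and Santacesaria [7] recently obtained stability from $O(n\log n)$ randomly chosen frequencies of unrestricted size. That is a different sampling model, and it does not estimate $B_{n,m}$.

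### 1.2 New results

Let $\lambda(c)$ be the largest eigenvalue on $L^2(-1,1)$ of the kernel
$$S_c(s,t)=\frac{\sin c(s-t)}{\pi(s-t)}.$$
Equivalently, $\lambda(c)$ is the maximum of $\int_{-1}^1|g|^2$ over unit vectors $g$ of $PW_c$, the space of $L^2(\mathbb R)$ functions with spectrum in $[-c,c]$.

We use the following classical facts [8, 9]. The function $\lambda$ is $C^1$ and satisfies $\lambda'>0$, $0<\lambda(c)<1$ and $\lambda(c)\le 2c/\pi$. Moreover $1-\lambda(c)\sim4\sqrt{\pi c}\,e^{-2c}$ as $c\to\infty$. Hence
$$1-\lambda(c)\asymp(1+c)^{1/2}e^{-2c}\qquad(c>0).\tag{2}$$
Define $c_\theta$ by $1-\lambda(c_\theta)=\theta$.

**Theorem 1 (exact sampling rate).** *Put*
$$\nu=2\lfloor n/2\rfloor,\qquad c=\frac{\nu(\nu+1)}{\pi m},\qquad \varepsilon=\frac{(1+c)^5}{m}.$$
*There is an absolute $\varepsilon_0>0$ such that, whenever $\varepsilon\le\varepsilon_0$,*
$$C_{n,m}=(1-\lambda(c))\,(1+O(\varepsilon)).\tag{3}$$
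*Consequently, for every $\theta\in(0,1)$,*
$$\Theta(n;\theta)=\frac{\nu(\nu+1)}{\pi c_\theta}+O_\theta(1).\tag{4}$$

Since $\lambda(c)\le2c/\pi$, the coefficient $1/(\pi c_\theta)$ is at most half that of [1], for every $\theta$. Numerically $1/(\pi c_{1/2})\approx0.375$, which explains the value observed there.

The error in (3) is relative, so (3) also applies in the unstable regime. For example,
$$B_{n,m}\sim\tfrac12\,(m/n^2)^{1/4}\,e^{n^2/(\pi m)}\qquad\text{if } m/n^{5/3}\to\infty\text{ and } m/n^2\to0.$$

To cover all $n\le m$ we need one more function. For $0<k<1$ let $R_k(x)=|(x^2-k^2)(x^2-1)|^{1/2}$. Define $X=X(k)>1$ and $\beta(k)$ by
$$\int_1^X\frac{x^2\,dx}{R_k}=\int_0^k\frac{x^2\,dx}{R_k},\qquad \beta(k)=\frac kX\Big(\int_0^k\frac{dx}{R_k}-\int_1^X\frac{dx}{R_k}\Big).\tag{5}$$
We shall prove that $k\mapsto\beta(k)$ is an increasing homeomorphism of $(0,1)$. Write $k(\beta)$ for its inverse, and set
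$$J(\beta)=\frac1{\beta^2}\int_0^\beta\operatorname{artanh}k(t)\,dt\qquad(0<\beta\le1).$$
Let $s_0>0$ solve $s_0\tanh s_0=1$. Then $\sinh s_0=1.5088\ldots$ is the reciprocal of the Laplace limit constant.

**Theorem 2 (all $n$ and $m$).** *Uniformly for $2\le n\le m$,*
$$\log B_{n,m}=\frac{n^2}{m}\,J\Big(\frac nm\Big)+O\Big(\log\Big(2+\frac{n^2}m\Big)\Big).\tag{6}$$
*The function $J$ is continuous and strictly increasing, with*
$$J(\beta)=\frac1\pi+O(\beta^2),\qquad J(1)=\log\sinh s_0 .$$
*Moreover, the conjecture of [3, 4] holds: there is an absolute $\Gamma$ with $B_{n,m}\le\Gamma^{n^2/m}$ for all $2\le n\le m$.*

By (6), every $\Gamma>\sinh s_0$ works once $n^2/m$ is large, and no $\Gamma<\sinh s_0$ does. The case $n=m$ is the inverse polynomial reconstruction method. Its condition number is therefore $(\sinh s_0)^m\,m^{O(1)}$.

**Theorem 3 (piecewise polynomials).** *Fix $-1=x_0<\dots<x_L=1$ and put $h_r=(x_r-x_{r-1})/2$. Define $C$ like $C_{n,m}$, using the functions that are polynomials of degree less than $n_r$ on each $(x_{r-1},x_r)$. If $m\to\infty$ and $n_r^2/(\pi h_rm)\to w_r\in(0,\infty)$ for each $r$, then*
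$$C\longrightarrow1-\lambda\Big(\max_{1\le r\le L}\frac{w_r+w_{r+1}}2\Big),\qquad w_{L+1}:=w_1 .$$

Thus only the worst pair of adjacent pieces matters. The bound in [1] involves the sum over all pieces.

Finally, fix $\rho>1$. Let $\mathcal A_\rho$ consist of the functions holomorphic and bounded by $1$ inside the Bernstein ellipse with parameter $\rho$. Put
$$e_m(\kappa)=\inf_\Psi\ \sup_{f\in\mathcal A_\rho}\big\|f-\Psi\big((\hat f_j)_{|j|\le M}\big)\big\|,$$
where $\Psi$ ranges over all $\kappa$-Lipschitz maps from Euclidean $\mathbb C^m$ to $L^2(-1,1)$.

**Theorem 4 (exact stability barrier).** *Let $m\to\infty$.*

*(a) For fixed $\kappa>1$ and $\theta=\kappa^{-2}$, with constants depending on $\kappa$ and $\rho$,*
$$m^{-1}\rho^{-\sqrt{\pi c_\theta m}}\lesssim e_m(\kappa)\lesssim\rho^{-\sqrt{\pi c_\theta m}}.$$

*(b) If $\kappa\to\infty$ and $\log\kappa=o(m)$, then $-\log e_m(\kappa)\sim\sqrt{\pi m\log\kappa}\,\log\rho$.*

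*In both cases generalized sampling attains the upper bound.*

## 2. Preliminaries

Let $P_k$ be the Legendre polynomials. The Bessel polynomials [10] are
$$y_k(x)=\sum_{l=0}^kP_k^{(l)}(1)\,x^l=\sum_{l=0}^k\frac{(k+l)!}{l!\,(k-l)!}\Big(\frac x2\Big)^l .$$
They satisfy
$$y_{k+1}=(2k+1)xy_k+y_{k-1},\qquad x^2y_k''+(2x+2)y_k'=k(k+1)y_k .$$
The recurrence gives, by induction,
$$y_k(x)y_{k+1}(-x)+y_k(-x)y_{k+1}(x)=2.\tag{7}$$
Repeated integration by parts gives
$$\int_{-1}^1P_k(x)e^{-ix/t}\,dx=it\big[e^{-i/t}y_k(-it)-(-1)^ke^{i/t}y_k(it)\big].\tag{8}$$

**Lemma 5.** *For $k\ge1$ and complex $x$ with $|x|\le1/(4k)$,*
$$y_k(x)=\exp\big(\tfrac12k(k+1)x+O(k^2|x|^2+k^4|x|^3)\big).$$

*Proof.* The function $w(z)=e^{-z}y_k(1/z)$ satisfies $w''=(1+k(k+1)z^{-2})w$. Suppose $w(z_0)=0$ with $|z_0|>2k$. By conjugation, assume $\operatorname{Im}z_0\ge0$.

On the ray $z=z_0+e^{i\pi/4}r$, $r\ge0$, we have $|z|^2\ge|z_0|^2/2>k(k+1)$. The function $f(r)=w(z)$ vanishes at $0$ and decays exponentially, so
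$$-\int_0^\infty|f'|^2\,dr=i\int_0^\infty\big(1+k(k+1)z^{-2}\big)|f|^2\,dr .$$
The right side has positive imaginary part, a contradiction.

Thus all zeros $\zeta_l$ of $y_k$ satisfy $|\zeta_l|\ge1/(2k)$. Expand $\log y_k(x)=\sum_l\log(1-x/\zeta_l)$. The terms of order at least three contribute $O(k^4|x|^3)$. By the explicit formula for $y_k$, the first two terms are $\frac12k(k+1)x-\frac14k(k+1)x^2$. ∎

For real $t$, put $r_k(t)=\operatorname{Re}y_k(it)$ if $k$ is odd, and $r_k(t)=\operatorname{Im}y_k(it)$ if $k$ is even. Then $r_0=0$. For $k\ge1$, $r_k$ is a polynomial of degree $k-1$, and
$$(2k+1)\,t\,r_k=(-1)^{k+1}(r_{k+1}-r_{k-1}).\tag{9}$$
By (8), for $j\ne0$ the $j$th Fourier coefficient of $\sqrt{k+1/2}\,P_k$ is
$$\omega_k(-1)^j\,\frac{\sqrt{2k+1}}{\pi j}\,r_k\Big(\frac1{\pi j}\Big),\qquad\omega_k\in\{1,i\}.\tag{10}$$

The next lemma refines a reformulation used in [3].

**Lemma 6.** *Let $d=\lfloor n/2\rfloor$ and $\mathcal F_d=\operatorname{span}\{z^{-1},z^{-3},\dots,z^{1-2d}\}$. Then*
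$$B_{n,m}^2=1+\max_{0\ne F\in\mathcal F_d}\frac{\sum_{j>M}|F(j)|^2}{\sum_{j=1}^M|F(j)|^2}.$$
*In particular, $C_{2d,m}=C_{2d+1,m}$.*

*Proof.* By (10), $\hat p_j=(-1)^jq(1/j)$ for $j\ne0$. Here $q$ ranges over all polynomials of degree less than $n$ with $q(0)=0$, and $\hat p_0$ can be chosen independently. Parseval's identity gives
$$B_{n,m}^2-1=\max_q\frac{\sum_{|j|>M}|q(1/j)|^2}{\sum_{0<|j|\le M}|q(1/j)|^2}.$$
The even and odd parts of $q$ are orthogonal in both sums, so we may take $q$ even or odd. If $q$ is even, replace it by the odd polynomial $q(t)/t$. This multiplies the $j$th term by $j^2$ and so increases the quotient. Hence odd $q$ suffice. ∎

The following local Markov inequality is what makes the error in (3) relative.

**Lemma 7.** *Let $\gamma\ge1$ and $A=242$. Suppose $|g^{(k)}|\le N(2\gamma)^k$ on $[0,1]$ for all $k\ge0$. Then*
$$|g^{(k)}(0)|\le11\gamma\,(A\gamma^2)^k\big(\|g\|_{L^2(0,1)}+Ne^{-6\gamma}\big)\qquad(k\ge0).$$

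*Proof.* Let $D=\lceil10\gamma\rceil\le11\gamma$, and let $P$ be the Taylor polynomial of $g$ at $0$ of degree $D-1$. On $[0,1]$,
$$|g-P|\le N(2e\gamma/D)^D\le Ne^{-6\gamma}.$$
For $k<D$, use Markov's inequality and the bound $\|P\|_{L^\infty(0,1)}\le D\|P\|_{L^2(0,1)}$ to get
$$|g^{(k)}(0)|=|P^{(k)}(0)|\le(2D^2)^kD\,\|P\|_{L^2(0,1)}.$$
For $k\ge D$, use $N(2\gamma)^k\le N(2D^2)^ke^{-k}\le N(2D^2)^ke^{-6\gamma}$. ∎

## 3. Proof of Theorem 1

Put $\gamma=1+c$, $Z=m/2$ and $\tau=1/(\pi Z)$. Define the measure
$$\mu=\sum_{|j|>M}Zj^{-2}\,\delta_{Z/j}$$
on $[-1,1]$. Its mass is at most $2$.

### Step 1: the kernel

Let $K_n(s,t)=\frac\tau\pi\sum_{k<n}(2k+1)r_k(\tau s)r_k(\tau t)$. By (10) and Parseval's identity, $1-C_{n,m}$ is the norm of the positive operator on $L^2(\mu)$ with kernel $K_n$.

Put $K=\frac12(K_\nu+K_{\nu+1})$. Since $K_\nu\le K\le K_{\nu+1}$ as operators, Lemma 6 gives
$$\|K\|=1-C_{n,m}.\tag{11}$$
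With $r_*=\frac12(r_{\nu-1}+r_{\nu+1})$, telescoping (9) gives the Christoffel–Darboux formula
$$K(s,t)=\frac{r_\nu(\tau s)\,r_*(\tau t)-r_*(\tau s)\,r_\nu(\tau t)}{\pi(s-t)}.$$
Define
$$u(s)=e^{-ics}y_\nu(i\tau s),\qquad v(s)=\tfrac12e^{-ics}(y_{\nu-1}+y_{\nu+1})(i\tau s).$$
Then
$$r_\nu(\tau s)=\frac1{2i}\sum_{\alpha=\pm1}\alpha e^{i\alpha cs}u(\alpha s),\qquad r_*(\tau s)=\frac12\sum_{\alpha=\pm1}e^{i\alpha cs}v(\alpha s).$$
Replacing $u$ and $v$ by $1$ turns $K$ into $S_c$. Therefore
$$K(s,t)-S_c(s,t)=\sum_{\alpha,\alpha'=\pm1}e^{ic(\alpha s+\alpha't)}\,h_{\alpha\alpha'}(s,t),\tag{12}$$
where
$$h_{\alpha\alpha'}(s,t)=\frac{\alpha\,[u(\alpha s)v(\alpha't)-1]-\alpha'\,[v(\alpha s)u(\alpha't)-1]}{4\pi i(s-t)} .$$
The numerator vanishes at $s=t$, trivially if $\alpha=\alpha'$ and by (7) otherwise. So each $h_{\alpha\alpha'}$ is entire.

Let $R=2A\gamma$. For complex $|s|\le2R$ and $x=i\tau s$, we have $|x|\lesssim\gamma/m$. Also $\nu^2\lesssim\gamma m$. Hence
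$$|x|+\nu^2|x|^2+\nu^4|x|^3\lesssim\varepsilon .$$
For small $\varepsilon_0$, Lemma 5 now gives
$$u(s)=1+O(\varepsilon),\qquad v(s)=\tfrac12\big(e^{-\nu x}+e^{(\nu+1)x}\big)+O(\varepsilon)=1+O(\varepsilon).$$
Thus $|h_{\alpha\alpha'}|\lesssim\varepsilon/R$ for $|s|=2R$ and $|t|=R$. By Cauchy's estimates,
$$\text{the coefficient of }s^kt^l\text{ in }h_{\alpha\alpha'}\text{ is }O(\varepsilon R^{-1-k-l}).\tag{13}$$

### Step 2: replacing $\mu$ by Lebesgue measure

Let $0<w\le2\gamma$, let $g\in PW_w$ be a unit vector, and put $\eta^2=\int_{|s|>1}|g|^2$. By (2), $\eta\gtrsim e^{-2\gamma}$. Also $|g^{(k)}|\le\sqrt\gamma\,(2\gamma)^k$ on $\mathbb R$. Lemma 7, applied to $g(\pm(1+x))$, gives
$$|g^{(k)}(\pm1)|\lesssim\gamma(A\gamma^2)^k\eta .$$
Summing the Taylor series at $1$, we see that $H(s)=g(s)\overline{g(\bar s)}$ satisfies
$$|H(s)|+|H'(s)|\lesssim\gamma^4\eta^2e^{2A\gamma^2|s-1|}\qquad(s\in\mathbb C).$$

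The function $T(z)=Zz^{-2}H(Z/z)$ is holomorphic and $O(|z|^{-2})$ on $\operatorname{Re}z\ge Z=M+\frac12$. The midpoint Abel–Plana formula states that
$$\sum_{j>M}T(j)-\int_Z^\infty T(x)\,dx=-i\int_0^\infty\frac{T(Z+iy)-T(Z-iy)}{e^{2\pi y}+1}\,dy .$$
We have $|Z/(Z+iy)-1|\le|y|/Z$, and $2A\gamma^2\le Z$ for small $\varepsilon_0$. Hence
$$|T'(Z+iy)|\lesssim Z^{-2}\gamma^4\eta^2e^{|y|},$$
and the right side of the formula is $O(\varepsilon\eta^2)$. Adding the same estimate for $g(-s)$ gives
$$\int|g|^2\,d\mu=\int_{-1}^1|g|^2\,ds+O(\varepsilon\eta^2),\qquad\text{so}\qquad 1-\int|g|^2\,d\mu=(1+O(\varepsilon))\,\eta^2 .$$

Let $\lambda_\mu(w)$ be the supremum of $\int|g|^2d\mu$ over unit vectors $g\in PW_w$. We have shown that
$$1-\lambda_\mu(w)=(1+O(\varepsilon))(1-\lambda(w))>0\qquad(0<w\le2\gamma).\tag{14}$$
Since $S_w$ is the reproducing kernel of $PW_w$, the number $\lambda_\mu(w)$ is also the norm of $S_w$ on $L^2(\mu)$.

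### Step 3: replacing $K$ by $S_c$

Let $f\in L^2(\mu)$ be a unit vector, and put $\tilde f(\xi)=\int e^{-i\xi s}f(s)\,d\mu(s)$. Then
$$\langle S_wf,f\rangle=\frac1{2\pi}\int_{-w}^w|\tilde f|^2 .$$
Now set $\eta^2=1-\langle S_cf,f\rangle$. By (14) and (2), $\eta\gtrsim e^{-\gamma}$. Since $\lambda_\mu(c+\gamma)<1$,
$$\int_{c<|\xi|<c+\gamma}|\tilde f|^2\le2\pi\eta^2 .$$

The functions $g(x)=\tilde f(\pm(c+\gamma x))$ therefore satisfy $\|g\|_{L^2(0,1)}\lesssim\gamma^{-1/2}\eta$. They also satisfy $|g^{(k)}|\le\sqrt2\,\gamma^k$. Lemma 7 gives
$$\Big|\int s^ke^{\mp ics}f(s)\,d\mu(s)\Big|=|\tilde f^{(k)}(\pm c)|\lesssim\gamma^{1/2}(A\gamma)^k\eta .$$
Combining this with (12) and (13), we get
$$|\langle(K-S_c)f,f\rangle|\lesssim\frac{\varepsilon\gamma\eta^2}{R}\sum_{k,l\ge0}2^{-k-l}\lesssim\varepsilon\eta^2 .$$
Thus $1-\langle Kf,f\rangle=(1+O(\varepsilon))(1-\langle S_cf,f\rangle)$. Taking the infimum over $f$ and using (11) and (14) proves (3).

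### Step 4: the sampling rate

It suffices to treat large $n$. Let $m_0=\nu(\nu+1)/(\pi c_\theta)$, and consider odd $m=m_0+h$ with $|h|\le m_0/2$. Then $c=c_\theta(1-h/m)$. By (3) and the mean value theorem,
$$C_{n,m}-\theta=\frac{c_\theta\lambda'(\tilde c)\,h+O_\theta(1)}m$$
for some $\tilde c\in[\frac23c_\theta,2c_\theta]$. This has the sign of $h$ once $|h|$ exceeds a constant depending on $\theta$. Since $C_{n,m}$ is nondecreasing in $m$, (4) follows. ∎

## 4. An equilibrium problem

The use of constrained equilibrium measures for discrete polynomial problems goes back to Rakhmanov [11]. Exponential rates expressed as integrals of Green functions appear in Beckermann and Kuijlaars [12]. We follow these ideas, but construct and verify the required measure directly.

**Proposition 8.** *The map $k\mapsto\beta(k)$ is an increasing homeomorphism of $(0,1)$ with $k\le\beta(k)$, and $J$ has the properties stated in Theorem 2.*

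*For each $\beta\in(0,1]$ there are $0<a\le b<1$ and a density $\sigma:[0,1]\to[0,1]$ with $\int_0^1\sigma=\beta$ and $\sigma=1$ outside $[a,b]$, such that*
$$U(x)=\int_0^1\log|1-y^2/x^2|\,\sigma(y)\,dy\ \ge\ -\ell(\beta)\qquad(0<x\le1),$$
*with equality on $[a,b]$. Here $\ell(\beta)=2\beta^2J(\beta)$.*

*Proof.* **(i) Construction.** Fix $k\in(0,1)$, and put $a=k/X$, $b=1/X$ and $\beta=\beta(k)$. Let
$$E=[-b,-a]\cup[a,b],\qquad\Sigma=[-1,1]\setminus E .$$
Let $W(z)=\sqrt{(z^2-a^2)(z^2-b^2)}$ be holomorphic off $E$, with $W\sim z^2$ at infinity. It is even, negative on $(-a,a)$ and positive on $(b,\infty)$. Conditions (5) become
$$\int_\Sigma\frac{x^2\,dx}{W(x)}=0,\qquad2\beta=W(0)\int_\Sigma\frac{dx}{W(x)} .$$
Consequently the odd function
$$G(z)=W(z)\Big[\int_\Sigma\frac{dx}{W(x)(z-x)}-\frac{2\beta}{W(0)z}\Big]=\frac{W(z)}z\int_\Sigma\frac{x^2\,dx}{W(x)(z^2-x^2)}\tag{15}$$
is $O(z^{-3})$ at infinity.

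Put $h=(G\pm i\pi)/W$ for $\pm\operatorname{Im}z>0$. It has no jump across $\Sigma$, by the Plemelj formula. It has none across $E$, because $W$ changes sign there. At an endpoint $e$ of $E$, the standard estimate for Cauchy integrals [13, §29] gives $h=O(|z-e|^{-1/2})$, so the singularity is removable. Thus
$$G=\mp i\pi+Wh,\tag{16}$$
where $h$ is holomorphic near $(-1,1)$ except for a simple pole at $0$.

Let $G_+$ be the boundary value from above, and put $\sigma=-\pi^{-1}\operatorname{Im}G_+$. By (15) and (16), $\sigma$ is even and continuous, and equals $1$ on $\Sigma$. For $x\in(a,b)$ we have $W_+=i|W|$, so (15) gives $\operatorname{Re}G_+(x)=0$ and
$$\sigma(x)=\frac{|W(x)|}{\pi x}\int_\Sigma\frac{y^2\,dy}{|W(y)|\,|x^2-y^2|}>0 .$$
The singularities of $G$ at $\pm1$ are logarithmic, so Cauchy's formula yields
$$G(z)=\int_{-1}^1\frac{\sigma(x)\,dx}{z-x}-\frac{2\beta}z .\tag{17}$$
The decay of $G$ gives $\int_0^1\sigma=\beta$, so $\beta>0$. Also $U'=\operatorname{Re}G_+$ on $(0,1)$. Hence $U$ is constant on $[a,b]$. Call this constant $-\ell$.

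**(ii) The inequalities.** Let $Q=WG'$. By (16), $Q=\frac12(W^2)'h+W^2h'$ is meromorphic near $(-1,1)$. By (17), $G'-2/(1-z^2)$ is holomorphic near $\pm1$. So $Q$ is an even rational function vanishing at infinity. Its principal parts give
$$Q(z)=-\frac{2\beta ab}{z^2}+\frac{2W(1)}{1-z^2}.$$
In particular, $Q$ is strictly increasing on $(0,1)$.

On $(a,b)$ we have $Q=\pi|W|\sigma'$, and $\sigma(a)=\sigma(b)=1$. Hence $Q$ changes sign inside $(a,b)$. So $\sigma$ first decreases and then increases, and $\sigma<1$ on $(a,b)$.

It also follows that $U''=Q/W>0$ on $(0,a)\cup(b,1)$. Since $U'(a)=U'(b)=0$, we get $U>-\ell$ on $(0,1]\setminus[a,b]$.

Next, $0<1-\beta\le b-a\le1-k$, so $k\le\beta<1$. As $k\to0$,
$$X-1\lesssim\int_1^X\frac{x^2\,dx}{R_k}=O(k^2),\qquad\int_1^X\frac{dx}{R_k}=O(k^2),\qquad\int_0^k\frac{dx}{R_k}=\frac\pi2+O(k^2).$$
Therefore
$$\beta(k)=\tfrac\pi2k+O(k^3).\tag{18}$$
Being continuous, $\beta(k)$ maps $(0,1)$ onto $(0,1)$.

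**(iii) Monotonicity.** Extend $U$ to the Riemann sphere by the same formula, and put $u=U+\ell$. By the minimum principle, $u\ge0$, with zero set exactly $E$. Also $u$ is harmonic at infinity, with $u(\infty)=\ell$.

For $t>0$ put $u^t(z)=t\,u(z/t)$. Then
$$\frac1{2\pi}\Delta u^t=\sigma(x/t)\,dx\big|_{[-t,t]}-2t\beta\,\delta_0 .$$
Consider two parameters $k_1,k_2$ with $\beta_1\le\beta_2$. We claim that
$$t_1\ge t_2\ \text{ and }\ t_1\beta_1\le t_2\beta_2\quad\Longrightarrow\quad u_1^{t_1}\le u_2^{t_2}\ \text{ and }\ t_2E_2\subset t_1E_1 .$$
Indeed, $u_1^{t_1}-u_2^{t_2}$ is continuous with values in $[-\infty,\infty)$. The open set where it is positive avoids $t_1E_1$. On that set the first density equals $1$ along $[-t_1,t_1]$, so the difference is subharmonic there. By the maximum principle the set is empty. Comparing zero sets completes the claim.

Taking $t_1=t_2=1$ gives $a_1\le a_2$ and $b_1\ge b_2$, hence $k_1\le k_2$. So $\beta(k)$ is injective and increasing. Taking $t_i=1/\beta_i$ gives $a_1/\beta_1\le a_2/\beta_2$. Therefore $k(\beta)/\beta=a/(b\beta)$ is nondecreasing.

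**(iv) The value of $\ell$.** Let $g_E$ be the Green function of the complement of $E$ with pole at $0$. The map $z\mapsto z^2$ reduces it to the Green function of one interval, and gives
$$g_E(\infty)=\frac12\log\frac{b+a}{b-a}=\operatorname{artanh}k .$$
Let $\beta_1<\beta_2$ and $\delta=2(\beta_2-\beta_1)$. Since $E_2\subset E_1$:

* $u_2-u_1-\delta g_{E_1}$ is harmonic off $E_1$ and nonnegative on $E_1$;
* $u_2-u_1-\delta g_{E_2}$ is subharmonic off $E_2$ and zero on $E_2$.

Applying the maximum principle and evaluating at infinity, we get
$$\delta\operatorname{artanh}k_1\le\ell_2-\ell_1\le\delta\operatorname{artanh}k_2 .$$
So $\ell'(\beta)=2\operatorname{artanh}k(\beta)$. As $\beta\to0$ we have $b\to1$. Then $\ell=-U(b)\to0$, because $0\le\sigma\le1$ and $\int\sigma\to0$. Hence $\ell=2\beta^2J(\beta)$.

By (18), $J(\beta)=1/\pi+O(\beta^2)$. The formula
$$J(\beta)=\int_0^1\frac{\operatorname{artanh}k(\beta t)}{\beta t}\,t\,dt$$
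and part (iii) show that $J$ is strictly increasing.

**(v) The case $\beta=1$.** Take $\sigma\equiv1$. Then
$$U(x)=\log\frac{1-x^2}{x^2}+2x\operatorname{artanh}x-2,\qquad U'(x)=2\operatorname{artanh}x-\frac2x .$$
The minimum is attained at $a=b=\tanh s_0$ and equals $-2\log\sinh s_0$.

As $\beta\to1$, the densities are bounded by $1$ and tend to $1$ in $L^1$. So the functions $U(x)+2\beta\log x$ converge uniformly on $(0,1]$, and the minima of $U$ converge. Hence $2J(1)=2\log\sinh s_0$. ∎

## 5. Proof of Theorem 2

Let $d=\lfloor n/2\rfloor\le M$, and apply Proposition 8 with $\beta=d/M$. We first prove
$$\log B_{n,m}=M\ell(\beta)+O(\log m).\tag{19}$$

**Choice of nodes.** Put $\Phi(y)=\int_0^y\sigma(x/M)\,dx$ and
$$\Lambda=\{1\le j\le M:\ \lfloor\Phi(j)\rfloor>\lfloor\Phi(j-1)\rfloor\}.$$
Since $0\le\sigma\le1$, the set $\Lambda$ has exactly $d$ elements. Its counting function differs from $\Phi$ by at most $2$. We claim that for all integers $1\le i\le M$,
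$$\sum_{j\in\Lambda\setminus\{i\}}\log|1-j^2/i^2|=M\,U(i/M)+O(\log m).\tag{20}$$

To see this, let $f(y)=\log|1-y^2/i^2|$ and $f_*=\max(f,-\log M)$ on $[0,M]$. We have $|1-y^2/i^2|\ge|y-i|/M$. So $f_*=f$ at all integers other than $i$, and $\int_0^M|f-f_*|\le2$. The supremum norm and total variation of $f_*$ are $O(\log m)$. Integration by parts therefore gives
$$\sum_{j\in\Lambda}f_*(j)=\int_0^M f_*\,d\Phi+O(\log m).$$
Since $\int_0^M f\,d\Phi=MU(i/M)$, this proves (20).

**Upper bound.** For $F\in\mathcal F_d$, Lagrange interpolation of $zF(z)$ in the variable $z^{-2}$ gives
$$F(z)=\sum_{i\in\Lambda}F(i)\,\frac iz\prod_{j\in\Lambda\setminus\{i\}}\frac{1-j^2/z^2}{1-j^2/i^2}.$$
For $z>M$, each numerator in the product lies in $(0,1)$. By (20) and $U\ge-\ell$,
$$|F(z)|\le z^{-1}\,m^{O(1)}e^{M\ell}\sum_{i\in\Lambda}|F(i)| .$$
Lemma 6 gives $B_{n,m}\le m^{O(1)}e^{M\ell}$.

**Lower bound.** If $1\le i\le M$ and $i\notin\Lambda$, then $[i-1,i]$ meets $[Ma,Mb]$. So $Ma\le i\le Mb+1$. Also $M\in\Lambda$, because $\Phi(M-1)<d$. It follows that the least element $j_0\ge Ma$ of $\Lambda$ exists and satisfies $j_0\le Mb+2$.

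The function $U(x)+2\beta\log x$ is the logarithmic potential of a density bounded by $1$. Its modulus of continuity is therefore $O(h\log(2/h))$. Since $-2\beta\log x$ is decreasing and $U=-\ell$ on $[a,b]$,
$$M\,U(i/M)\le-M\ell+O(\log m)\qquad\text{for }Ma\le i\le\min(M,Mb+2).$$
Now take
$$F(z)=\frac1z\prod_{j\in\Lambda\setminus\{j_0\}}\Big(1-\frac{j^2}{z^2}\Big)\in\mathcal F_d .$$
It vanishes on $\Lambda\setminus\{j_0\}$. At every other $i\in\{1,\dots,M\}$, (20) gives $|F(i)|\le m^{O(1)}e^{-M\ell}$. Here we use $|1-j_0^2/i^2|\ge1/M$ for $i\ne j_0$. On the other hand,
$$F(m^2)\ge m^{-2}(1-M^3/m^4)\ge\tfrac12m^{-2}.$$
Lemma 6 gives $B_{n,m}\ge m^{-O(1)}e^{M\ell}$. This proves (19).

**Proof of (6).** We have $|d/M-n/m|\le1/m$ and $0\le\ell'(\beta)\le2\operatorname{artanh}\beta$. So (19) becomes
$$\log B_{n,m}=\frac{n^2}mJ\Big(\frac nm\Big)+O(\log m).$$
Let $c$ be as in Theorem 1, so that $c\asymp n^2/m$. Decrease $\varepsilon_0$, if necessary, so that the factor $1+O(\varepsilon)$ in (3) lies in $[\frac12,2]$.

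If $(1+c)^5>\varepsilon_0m$, then $\log m\lesssim\log(2+c)$, and (6) follows.

Otherwise, (2) and (3) give $\log B_{n,m}=c+O(\log(2+c))$. In this case
$$\frac{n^2}mJ\Big(\frac nm\Big)=\frac{n^2}{\pi m}+O\Big(\frac{n^4}{m^3}\Big)=c+O(1),$$
and (6) follows again.

**The conjecture.** Let $\delta>0$ be a small absolute constant. If $n^2/m\le\delta$, then $m\ge4/\delta$ and Theorem 1 applies. With $\lambda(c)\le2c/\pi$, it gives $\log B_{n,m}\lesssim c+1/m\lesssim n^2/m$. If $n^2/m>\delta$, the same bound follows from (6), because $J$ is bounded. ∎

## 6. Proof of Theorem 3

In this section, constants may depend on the partition and on the $w_r$. Keep $Z$, $\tau$ and $\mu$ from Section 3. On the support of $\mu$ define $\chi_r(Z/j)=e^{-i\pi jx_r}$. Note that $\chi_0=\chi_L$.

Apply (8) to the orthonormal Legendre basis of each piece. As in Step 1 of Section 3, $1-C$ is the norm on $L^2(\mu)$ of the kernel
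$$\sum_{r=1}^L\sum_{k<n_r}\frac{\Delta_{rk}}{2\pi}\,\psi_{rk}(s)\overline{\psi_{rk}(t)},\qquad\Delta_{rk}=\frac{(2k+1)\tau}{2h_r},\tag{21}$$
where
$$\psi_{rk}(s)=\chi_r(s)\,y_k(-i\tau s/h_r)-(-1)^k\chi_{r-1}(s)\,y_k(i\tau s/h_r).$$
Put $\xi_{rk}=\tau k(k+1)/(2h_r)$. By Lemma 5, uniformly for $|s|\le1$ and $k<n_r$,
$$y_k(\pm i\tau s/h_r)=e^{\pm i\xi_{rk}s}+O(1/m).$$
Substitute this in (21) and expand.

The cross terms are unimodular multiples of $\frac1{2\pi}\sum_k(-1)^k\Delta_{rk}e^{\pm i\xi_{rk}(s+t)}$. Two consecutive terms sum to $O(1/m)$, and each term is $O(m^{-1/2})$. So these sums are $O(m^{-1/2})$.

The remaining terms are Riemann sums. Indeed, $\xi_{rk}$ lies in $[\tau k^2/(2h_r),\tau(k+1)^2/(2h_r)]$, an interval of length $\Delta_{rk}$, and $\tau n_r^2/(2h_r)\to w_r$. Hence (21) equals
$$\sum_{r=1}^L\chi_r(s)\overline{\chi_r(t)}\ \frac1{2\pi}\int_{-w_r}^{w_{r+1}}e^{i\xi(s-t)}\,d\xi+o(1),$$
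uniformly in $s$ and $t$.

The main term is the kernel of $VV^*$, where $V:\bigoplus_rL^2(-w_r,w_{r+1})\to L^2(\mu)$ is given by
$$(Vg)(s)=(2\pi)^{-1/2}\sum_r\chi_r(s)\int g_r(\xi)e^{i\xi s}\,d\xi .$$
So $1-C=\|V^*V\|+o(1)$. The $(r,r')$ block of $V^*V$ has kernel
$$\frac1{2\pi}\sum_{|j|>M}e^{i\pi j(x_r-x_{r'})}\,Zj^{-2}e^{i(\xi'-\xi)Z/j}.$$

If $r\ne r'$, then $x_r-x_{r'}\notin2\mathbb Z$, and summation by parts bounds this kernel by $O(1/m)$.

If $r=r'$, the kernel tends uniformly to $\sin(\xi-\xi')/(\pi(\xi-\xi'))$, because $\mu$ tends weakly to Lebesgue measure on $[-1,1]$. On an interval of length $w_r+w_{r+1}$, this limit has norm $\lambda((w_r+w_{r+1})/2)$.

Thus $V^*V$ converges in norm to a block diagonal operator. Since $\lambda$ is increasing, the theorem follows. ∎

## 7. Proof of Theorem 4

We use two classical inequalities of Bernstein. First, $\operatorname{dist}(f,\mathbb P_{n-1})\lesssim_\rho\rho^{-n}$ for $f\in\mathcal A_\rho$. Second, every $p\in\mathbb P_{n-1}$ is bounded on the ellipse by $\rho^n\|p\|_{L^\infty(-1,1)}\le n\rho^n\|p\|$.

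Generalized sampling is $B_{n,m}$-Lipschitz, so (1) gives
$$B_{n,m}\le\kappa\quad\Longrightarrow\quad e_m(\kappa)\lesssim_\rho\kappa\rho^{-n}.\tag{22}$$

For a lower bound, let $p$ be a unit vector attaining $C_{n,m}$, and put $f=p/(n\rho^n)$. Then $\pm f\in\mathcal A_\rho$, and their data are at distance $2\|f\|/B_{n,m}$. A $\kappa$-Lipschitz method with worst-case error $e$ must therefore satisfy
$$2\|f\|\le2e+2\kappa\|f\|/B_{n,m}.$$
Hence, for every $n$,
$$e_m(\kappa)\ge\Big(1-\frac\kappa{B_{n,m}}\Big)\frac{\rho^{-n}}n .\tag{23}$$
This use of an extremal polynomial follows [3], which adapts an argument of Platte, Trefethen and Kuijlaars.

**(a)** Put $n_*=\sqrt{\pi c_\theta m}$. For $n=\lfloor n_*\rfloor-1$ we have $c\le c_\theta(1-1/n_*)$. The error in (3) is $O_\theta(1/m)$ and $\lambda'(c_\theta)>0$, so $B_{n,m}\le\kappa$ for large $m$. Then (22) gives the upper bound.

For $n=\lceil n_*\rceil+1$ we have $c\ge c_\theta(1+1/n_*)$ and $c\to c_\theta$. So (3) gives $1-\kappa/B_{n,m}\gtrsim_\kappa m^{-1/2}$. Then (23) gives the lower bound.

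**(b)** Fix $\delta\in(0,1)$, and put $n_\pm=\lfloor(1\pm\delta)\sqrt{\pi m\log\kappa}\rfloor$. Then $n_\pm=o(m)$ and $n_\pm^2/m\to\infty$. Theorem 2 gives
$$\log B_{n_\pm,m}\sim(1\pm\delta)^2\log\kappa .$$
Apply (22) with $n_-$ and (23) with $n_+$. Since $\log\kappa=o(n_\pm)$, letting $\delta\to0$ completes the proof. ∎
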